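\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amssymb,amsmath,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Rp}{\R_{\ge 0}}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
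\newcommand{\ft}{\mathfrak t}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}

\title{Multiplicity free $\U(2)$-actions, triangles and symplectic cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Goertsches, Van Steirteghem and
Wardenski, of the multiplicity free Hamiltonian $\U(2)$-manifolds with trivial principal
isotropy group and triangular momentum polytope. It uses neither spherical varieties nor
any earlier classification of multiplicity free manifolds.
\end{abstract}

\maketitle

\section{Introduction}

For a multiplicity free Hamiltonian manifold, the momentum polytope and the principal
isotropy group form a complete invariant. Th.~Delzant proved this for tori \cite{De88} and
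for groups of rank two \cite{De90}. F.~Knop \cite{Kn} proved it for all compact connected
groups, by computing the cohomology of a sheaf of automorphisms and applying I.~Losev's
uniqueness theorem for smooth affine spherical varieties \cite{Lo}. O.~Goertsches,
B.~Van Steirteghem and N.~Wardenski combined Knop's work with the list of smooth affine
spherical $(\SL(2,\C)\times\C^\times)$-varieties in \cite{PPVS} to find, explicitly, all
multiplicity free $\U(2)$-manifolds that have trivial principal isotropy group and a
triangle as momentum polytope \cite[Proposition~4.2 and Theorem~4.3]{GVW}.

In this paper we prove their classification from textbook symplectic geometry. The
statement is Theorem~\ref{thm:main}, and the manifolds are listed in Table~\ref{tab:main}.
The main point is that a triangle is a truncated cone. Correspondingly, the manifold is a
symplectic cut of an exact symplectic manifold, whose Liouville flow shrinks everything
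below the cut into a small neighborhood of one orbit. Hence the manifold is determined by
the normal form at that orbit and the height of the cut, and no local isomorphisms have to
be patched together. The possible normal forms are easy to find, because the center of
$\U(2)$ acts trivially on $\mathfrak u(2)^*$ and so can only be detected by the symplectic
slice. The argument uses the shape of the polytope and does not recover the general
theorems of Delzant and Knop.

Section~\ref{sec:background} states the standard results that we use. In
Section~\ref{sec:local} we list the normal forms, and in Section~\ref{sec:cuts} we carry
out the shrinking argument (Proposition~\ref{prop:rigid}). Section~\ref{sec:triangles}
deduces the classification. There a single criterion, Lemma~\ref{lem:recognize}, identifies
the polytopes of all five families of examples.

Several of the ideas have precedents. Listing stabilizers and slices is a standard method
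for groups of small rank; compare \cite{De90,Ch}. Y.~Karshon and S.~Tolman
\cite[Proposition~2.8]{KT}, who credit \cite[\S1]{De88}, enlarge a Darboux chart of a torus
action with a flow that rescales the momentum map. Proposition~\ref{prop:rigid} is a
non-abelian relative of their result, in which the isomorphism is also continued across the
last level. Related decompositions appear in \cite{Bi,HH}. Cutting is due to E.~Lerman
\cite{Le}, its reversal is studied in \cite{Ka}, and C.~Woodward \cite{Wo98} used it to
construct multiplicity free $\U(2)$-manifolds. The examples and their projective embeddings
are those of \cite{GVW}.

\subsection*{Notation}
Throughout, $K=\U(2)$, $T$ is its diagonal torus and $Z$ its center. The letter $G$ stands
for any compact connected Lie group. We write $\GL(2)$ for $\GL(2,\C)$, $B^-$ for its lower
triangular subgroup, and $\N=\{0,1,2,\dots\}$.

\section{Background}\label{sec:background}

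\subsection*{Multiplicity free manifolds}
A \textbf{Hamiltonian $G$-manifold} is a symplectic $G$-manifold $(M,\om)$ with an
equivariant map $\mu:M\to\fg^*$ such that $d\mu^\zeta=\iota(\zeta_M)\om$ for $\zeta\in\fg$.
Isomorphisms are equivariant symplectomorphisms that respect $\mu$. The weights of a
symplectic representation of a torus are taken with respect to an invariant compatible
complex structure; they do not depend on its choice.

\begin{example}\label{ex:u2}
Let $\eps_1,\eps_2$ be the diagonal entries, viewed as characters of $T$. They are a basis
of the weight lattice $\Lambda\subset\ft^*$, which is dual to $\ker(\exp|_\ft)$. Put
\[
\alpha=\eps_1-\eps_2,\qquad \delta=\eps_1+\eps_2 .
\]
We identify $\fk^*$ with the Hermitian $2\times2$ matrices, so that
$\lambda_1\eps_1+\lambda_2\eps_2$ is $\operatorname{diag}(\lambda_1,\lambda_2)$ and
restriction to $\ft$ takes the diagonal. The Weyl chamber is
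$\ft_+=\{\lambda_1\ge\lambda_2\}$. Its boundary $\R\delta$ is the \textbf{wall}, and its
interior is the \textbf{open chamber}. For $A\in\fk^*$, let $A^+\in\ft_+$ be the point
given by the eigenvalues of $A$.

We write $\C^2$ for the standard representation, with basis $e_1,e_2$, and $\C_\lambda$ for
the line with character $\lambda$. For a unitary representation $V$ we normalize the
symplectic form on $V$ and the Fubini--Study form on $\PP(V)$ so that the usual momentum
maps satisfy
\begin{equation}\label{eq:weights}
\mu_V(z)=-|z|^2\lambda,\qquad \mu_{\PP(V)}([z])=-\lambda
\qquad\text{if $z\neq0$ has weight $\lambda$.}
\end{equation}
\end{example}

\begin{definition}
Let $M$ be a compact connected Hamiltonian $K$-manifold and put $\Psi(x)=\mu(x)^+$. The
\textbf{momentum polytope} of $M$ is $\Pc(M)=\Psi(M)=\mu(M)\cap\ft_+$. We call $M$
\textbf{multiplicity free} if every nonempty fiber of $\Psi$ is a single orbit.
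\end{definition}

\begin{theorem}[{\cite{Ki}, \cite[Proposition~A.1]{Wo96}}]\label{thm:basic}
Let $M$ be a compact connected Hamiltonian $K$-manifold. Then $\Pc(M)$ is a convex
polytope. If the principal isotropy group is trivial, then $M$ is multiplicity free if and
only if $\dim M=6$.
\end{theorem}

\subsection*{Normal forms}
For a closed subgroup $H\subset G$ let $\fh^0\subset\fg^*$ be the annihilator of $\fh$. We
identify $\fh^*$ with its orthogonal complement for an invariant inner product.

\begin{theorem}[{\cite{Ma,GS}; see \cite[Theorem~6.3]{Sj}}]\label{thm:normal}
Let $x$ be a point of a Hamiltonian $G$-manifold such that $a=\mu(x)$ is fixed by $G$. Let
$H=G_x$, and let $V$ be the symplectic slice at $x$, regarded as a unitary representation
of $H$. Then an invariant neighborhood of $G\cdot x$ is isomorphic to an invariant
neighborhood of the zero section in $G\times_H(\fh^0\times V)$. This space is the
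symplectic reduction of $T^*G\times V$ by $H$, with momentum map
\[
[g,\nu,z]\longmapsto a+g\cdot\bigl(\nu+\mu_V(z)\bigr).
\]
\end{theorem}

We call $(H,V)$ the \textbf{local model} at $x$. The \textbf{scaling}
$(\nu,z)\mapsto(c\nu,\sqrt c\,z)$, where $c\ge0$, multiplies $\mu-a$ by $c$.

\begin{theorem}[{\cite{GS}}]\label{thm:section}
In a Hamiltonian $K$-manifold, the preimage $S$ of the open chamber under $\mu$ is a
symplectic submanifold and a Hamiltonian $T$-manifold with momentum map $\mu|_S$. The map
$K\times_TS\to K\cdot S$ is a diffeomorphism onto an open subset.
\end{theorem}

The Hamiltonian $T$-manifold $S$ determines the Hamiltonian $K$-manifold $K\cdot S$.
Indeed, $T_yM=T_yS+\fk\cdot y$ for $y\in S$, and $\om(\zeta_M,\cdot)=d\mu^\zeta$.

\begin{theorem}[{\cite{We,GS}}]\label{thm:nbhd}
Let a compact Lie group act symplectically on two symplectic manifolds. An equivariant
symplectomorphism between compact invariant symplectic submanifolds that lifts to an
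equivariant isomorphism of their symplectic normal bundles extends to an equivariant
symplectomorphism between neighborhoods.
\end{theorem}

\subsection*{Symplectic cuts}
Let $f$ be a function on a symplectic manifold $N$ whose Hamiltonian flow is an action of
$S^1=\R/\Z$ that is free on $f^{-1}(t)$. The \textbf{cut} \cite{Le} is the symplectic
reduction
\[
N_{\le t}=\{(y,z)\in N\times\C_{-1}: f(y)+|z|^2=t\}/S^1 .
\]
It is the union of the open subset $\{f<t\}$ of $N$ and the symplectic submanifold
$f^{-1}(t)/S^1$. To form it, one needs the circle action only near $f^{-1}(t)$. Symplectic
actions that preserve $f$ descend to the cut.

\section{Local models of multiplicity free \texorpdfstring{$\U(2)$}{U(2)}-actions}
\label{sec:local}

Let $M$ be a multiplicity free $K$-manifold with trivial principal isotropy group, and let
$\Pc=\Pc(M)$. Fix $a\in\Pc$ and $x\in\mu^{-1}(a)$, and put $C_a=\Rp(\Pc-a)$. If $a$ is on
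the wall, let $(H,V)$ be the local model of the $K$-manifold $M$ at $x$. Otherwise let it
be that of the $T$-manifold $S$. Near $K\cdot x$, the manifold $M$ is then
$K\times_H(\fh^0\times V)$, and
\begin{equation}\label{eq:psi}
\Psi-a=
\begin{cases}
(\nu+\mu_V(z))^+ & \text{if $a$ is on the wall},\\
\nu+\mu_V(z) & \text{otherwise}.
\end{cases}
\end{equation}
We will use three observations.
\begin{itemize}
\item Since $\dim M=6$ and $\dim S=4$, we have $\dim_\C V=\dim H-1$ in the first case and
$\dim_\C V=\dim H$ in the second.
\item Since free orbits are dense, some point of $\fh^0\times V$ has trivial isotropy in $H$.
\item The cone $C_a$ is the set of values of the right hand side of \eqref{eq:psi} on
$\fh^0\times V$. Indeed, the continuous bijection $M/K\to\Pc$ is a homeomorphism, so $\Psi$
maps invariant neighborhoods of $K\cdot x$ onto neighborhoods of $a$ in $\Pc$. Now apply
the scaling.
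\end{itemize}

\begin{lemma}\label{lem:open}
Suppose $a$ lies in the open chamber, and let $d=\dim H$. Then $V=\C^d$ and
\begin{equation}\label{eq:open}
\Psi=a+\nu+\sum_{i=1}^d|z_i|^2\sigma_i ,
\end{equation}
where the weights $-\sigma_i$ of $V$ are a basis of the character group of $H$. If $a$ is a
vertex, then $H=T$, and $\sigma_1,\sigma_2$ are the primitive edge vectors of $\Pc$ at $a$.
They form a basis of $\Lambda$.
\end{lemma}

\begin{proof}
As $H\subset T$ acts trivially on $\fh^0\subset\ft^*$, it acts faithfully on $V=\C^d$. The
resulting embedding $H\to\U(1)^d$ is an isomorphism, because the dimensions agree. Finally,
$C_a=\fh^0+\cone(\sigma_1,\dots,\sigma_d)$ contains a line unless $d=2$.
\end{proof}

\begin{proposition}\label{prop:wall}
Suppose $a$ lies on the wall. For a suitable $x$ in the orbit $\mu^{-1}(a)$, the local
model and the cone $C_a$ are given by a row of Table~\ref{tab:local}. In particular, $C_a$
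determines the local model. In types \textup{I} and \textup{II} we have, respectively,
\begin{align}
\Psi&=a+\nu+\tfrac12|z|^2\alpha, && \nu\in\R\delta,\ z\in\C^2,\label{eq:I}\\
\Psi&=a+|z_1|^2(k\delta+\eps_1)+|z_2|^2\ell\delta, && z_1\in\C^2,\ z_2\in\C.\label{eq:II}
\end{align}
\end{proposition}

\begin{table}[ht]
\caption{Local models on the wall. Here $k\in\Z$, $\ell=\pm1$, $j\in\N$, and $\beta$ is
$j\alpha+\eps_1$ or $j\alpha-\eps_2$.}\label{tab:local}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
Type & $H$ & $V$ & $C_a$\\ \hline
I & $\SU(2)$ & $\C^2$ & $\ft_+$\\
II & $\U(2)$ & $(\C^2\otimes\C_{-(k+1)\delta})\oplus\C_{-\ell\delta}$
   & $\cone(k\delta+\eps_1,\ell\delta)$\\
III & $T$ & $\C_{-\beta}$ & $\cone(\alpha,\beta)$\\
IV & $\ker(j\alpha+\eps_1)\subset T$ & $0$ & $\cone(j\alpha+\eps_1,j\alpha-\eps_2)$\\
\hline
\end{tabular}
\end{table}

\begin{proof}
The center acts trivially on $\fh^0$. Hence
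\begin{equation}\label{eq:center}
H\cap Z\text{ acts faithfully on }V.
\end{equation}

Suppose first that $\dim H\ge3$. Since $\mathfrak{su}(2)$ has no subalgebra of dimension
two, $H$ contains $\SU(2)$. By \eqref{eq:center}, $-I$ acts nontrivially on $V$, which has
dimension $2$ or $3$. So $V$ is $\C^2$ or $\C^2\oplus\C$ as an $\SU(2)$-module. Recall that
$\SU(2)$ acts simply transitively on each sphere in $\C^2$.

If $\dim H=3$, then $H$ acts trivially on $\fh^0=\R\delta$. So $H_z=1$ for some
$z\in V\setminus0$, and $H=\SU(2)H_z=\SU(2)$. If $H=K$, then
$V=(\C^2\otimes\C_{-(k+1)\delta})\oplus\C_{-\ell\delta}$ for some $k,\ell\in\Z$. The
determinant maps the stabilizer of a nonzero vector of the first summand isomorphically
onto $\U(1)$, so a point with trivial isotropy exists only if $\ell=\pm1$. In both cases we
can move the component in $\C^2$ to a multiple of $e_2$. Then \eqref{eq:weights} gives
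\eqref{eq:I} and \eqref{eq:II}, and with them the cones.

Now suppose that $\dim H\le2$. Moving $x$ in its orbit, we may assume that the identity
component $H^\circ$ lies in $T$. There is a weight $\beta=\beta_1\eps_1+\beta_2\eps_2$ such
that either $H^\circ=T$ and $V=\C_{-\beta}$, or $H^\circ=\ker\beta$ and $V=0$. In both
cases \eqref{eq:center} forces $\beta_1+\beta_2=\pm1$, and in the second we may take the
sign to be $+$. The centralizer of $H^\circ$ is therefore $T$, so $H$ normalizes $T$. An
element of $H\setminus T$ would interchange $\beta_1$ and $\beta_2$ and send $\beta$ to
$\pm\beta$. This is impossible because $\beta_1+\beta_2$ is odd. Thus $H\subset T$. In the
second case $T=H^\circ\times Z$ and $H\cap Z=1$, so $H=H^\circ$. After conjugating by a
permutation matrix we have $\beta\in\ft_+$. Then $\beta=j\alpha+\eps_1$ or
$\beta=j\alpha-\eps_2$ with $j\in\N$, according to the sign of $\beta_1+\beta_2$. These are
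types III and IV.

In these two types, $\fh^0+\mu_V(V)$ consists of the Hermitian matrices whose diagonal lies
in $\Rp\beta$ and in $\R\beta$, respectively. As $A$ runs through the matrices with a given
diagonal $b$, the point $A^+$ runs through $b^++\Rp\alpha$. So $C_a=\cone(\alpha,\beta)$ in
type III. In type IV we have $(-\beta)^+=j\alpha-\eps_2$, and
\[
C_a=\cone(\alpha,j\alpha+\eps_1)\cup\cone(\alpha,j\alpha-\eps_2)
=\cone(j\alpha+\eps_1,j\alpha-\eps_2).
\]
The cones in the table are pairwise distinct, which proves the remaining claim.
\end{proof}

\section{Shrinking a symplectic cut}\label{sec:cuts}

The following proposition takes the place of the uniqueness theorems of Delzant and Knop.

\begin{proposition}\label{prop:rigid}
Let $t>0$, and let $h:\fg^*\to\R$ be a continuous invariant function with $h(cA)=c\,h(A)$
for $c\ge0$. Let $M$ be a compact connected Hamiltonian $G$-manifold on which
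$f=h\circ\mu$ has image $[0,t]$ and has the following properties.
\begin{enumerate}[\rm(i)]
\item The set $O=f^{-1}(0)$ is a single orbit, and $\mu=0$ on $O$.
\item On $M\setminus O$, the function $f$ is smooth, and its Hamiltonian flow is an action
of $S^1$ that is free on a dense subset.
\item The critical set of $f$ in $M\setminus O$ is $D=f^{-1}(t)$, and $D$ is a submanifold
of codimension two.
\end{enumerate}
Then $M$ is determined up to isomorphism by $h$, $t$ and the local model at a point of $O$.
\end{proposition}

\begin{proof}
\emph{Step 1: $M$ is a cut.} The submanifold $D$ is the fixed set of $S^1$, so it is
symplectic. Give its symplectic normal bundle $L$ a compatible Hermitian structure
invariant under $G\times S^1$. The circle acts on $L$ with weight $1$, because the action
is generically free and $f$ is maximal on $D$. So the unit circle bundle $p:\Sigma\to D$ of
$L$ is a principal $S^1$-bundle. Choose a $G$-invariant connection form $\theta$ on it, and
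let $u$ be the coordinate on $I=(t-\eta,t+\eta)$. For small $\eta$ the form
\[
p^*(\om|_D)-d\bigl((u-t)\theta\bigr)
\]
on $\Sigma\times I$ is symplectic, and $u$ generates the circle action. The cut
$(\Sigma\times I)_{\le t}$ contains $(D,\om|_D)$ with normal bundle
$(\Sigma\times\C_{-1})/S^1\cong L$. By Theorem~\ref{thm:nbhd}, applied to $G\times S^1$, it
is isomorphic to $M$ near $D$. The isomorphism takes $u$ to $f$, since both generate the
circle action and equal $t$ on $D$. After shrinking $\eta$, it identifies
$(\Sigma\times I)_{\le t}$ with $\{f>t-\eta\}$.

Glue $\Sigma\times I$ to $M\setminus D$ along $\Sigma\times(t-\eta,t)$. The result is a
symplectic $G$-manifold $N$ with $N_{\le t}=M$. On it, $f$ extends to a proper function
$N\to[0,t+\eta)$ that is a submersion off $O$.

\emph{Step 2: shrinking.} By compactness, the sets $\{f<\epsilon\}$ are a basis of
neighborhoods of $O$. For small $\epsilon$, the scaling of the local model deforms
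$\{f<\epsilon\}$ onto $O$, because $h$ is homogeneous. The gradient flow of $f$ shows that
the inclusion of $\{f<\epsilon\}$ in $N$ is a homotopy equivalence. Hence
$H^2(N,O;\R)=0$. Since $\mu=0$ on $O$, the form $\om$ pulls back to zero on $O$. So $\om$
has a primitive $\vartheta$ on $N$ that pulls back to zero on $O$. By averaging we make
$\vartheta$ invariant under $G$.

Define an invariant vector field $X$ by $\iota(X)\om=\vartheta$, and let $\psi_\tau$ be its
flow. Then $\mathcal L_X\om=\om$. For $\zeta\in\fg$ we have on $M\setminus D$
\[
d(X\mu^\zeta)=\mathcal L_X\,\iota(\zeta_M)\om=\iota(\zeta_M)\om=d\mu^\zeta .
\]
On $O$, both $\mu^\zeta$ and $X\mu^\zeta=-\vartheta(\zeta_M)$ vanish. As $M\setminus D$ is
connected, $X\mu=\mu$ on $M\setminus D$. There $\psi_\tau$ multiplies $\mu$, and hence $f$,
by $e^\tau$. So $Xf=f$ on $\{0<f<t\}$, and by continuity also on $f^{-1}(t)$. Since
$\{f\le t\}$ is compact, we obtain for each $\tau\ge0$ a diffeomorphism
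\[
\psi_{-\tau}:\{f\le t\}\longrightarrow\{f\le e^{-\tau}t\}
\]
that multiplies $\om$ and $f$ by $e^{-\tau}$.

\emph{Step 3: comparison.} Let $M'$ be a second manifold with the same data, and mark its
objects with a prime. For small $\epsilon$, Theorem~\ref{thm:normal} gives an isomorphism
$\varphi:\{f<\epsilon\}\to\{f'<\epsilon\}$. Choose $\tau$ with $e^{-\tau}t<\epsilon$. Then
\[
\Phi=\psi'_\tau\circ\varphi\circ\psi_{-\tau}
\]
is an equivariant symplectomorphism between neighborhoods of $\{f\le t\}$ in $N$ and of
$\{f'\le t\}$ in $N'$. It matches these two sets and takes $f$ to $f'$ on them, so it
intertwines the circle actions on $\{0<f\le t\}$ and $\{0<f'\le t\}$. Therefore
$\Phi\times\mathrm{id}_\C$ induces an equivariant symplectomorphism from $N_{\le t}=M$ to
$N'_{\le t}=M'$. It respects the momentum maps on $M\setminus D$, and hence everywhere.
\end{proof}

\section{Triangles}\label{sec:triangles}

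We first describe the Hamiltonian structures on the manifolds in Table~\ref{tab:main}.

\begin{table}[ht]
\caption{The triangles and their manifolds, numbered as in \cite{GVW}. Here $r,t>0$,
$s\in\R$, $k\in\Z$, $\ell=\pm1$, $j\in\N$, and $(\rho_1,\rho_2)$ is a basis of $\Lambda$
contained in $\ft_+$.}\label{tab:main}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|}
\hline
Case & Triangle $\Qc$ & $\GL(2)$-variety $M_\Qc$\\ \hline
(1) & $s\delta-r\eps_2+t\conv(0,\rho_1,\rho_2)$
    & $\GL(2)\times_{B^-}\PP(\C\oplus\C_{-\rho_1}\oplus\C_{-\rho_2})$\\
(2) & $s\delta+t\conv(0,\ell\delta,k\delta+\eps_1)$
    & $\PP\bigl((\C^2\otimes\C_{-(k+1)\delta})\oplus\C_{-\ell\delta}\oplus\C\bigr)$\\
(3) & $s\delta+t\conv(0,\alpha,j\alpha+\eps_1)$
    & $\GL(2)\times_{B^-}\PP(\C^2\oplus\C_{-j\alpha})$\\
(4) & $s\delta+t\conv(0,\alpha,j\alpha-\eps_2)$
    & $\GL(2)\times_{B^-}\PP((\C^2)^*\oplus\C_{-j\alpha})$\\
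(5) & $s\delta+t\conv(0,\eps_1,-\eps_2)$
    & $\SO(5,\C)/P$, the quadric in $\PP(\C^5)$\\
\hline
\end{tabular}
\end{table}

\begin{example}\label{ex:models}
In cases (1), (3) and (4), write $M_\Qc=\GL(2)\times_{B^-}\PP(E)$. Embed the $B^-$-module
$E$ in a unitary representation $W$ of $K$ by replacing each summand $\C_{-\lambda}$ with
the irreducible representation of lowest weight $-\lambda$. The map
$[g,[w]]\mapsto([ge_2],[gw])$ identifies $M_\Qc$ with a projective subbundle of the trivial
bundle $\PP(\C^2)\times\PP(W)$ over $\PP(\C^2)=\GL(2)/B^-=K/T$. In particular, $M_\Qc$ is
$K\times_T\PP(E)$ as a $K$-manifold. We restrict to $M_\Qc$ the K\"ahler form
$c\,\om_{\PP(\C^2)}+t\,\om_{\PP(W)}$ and the momentum map
\[
c\,\mu_{\PP(\C^2)}+t\,\mu_{\PP(W)}+s'\delta ,
\]
where $(c,s')$ is $(r,s)$ in case (1), $(t,s+t)$ in case (3) and $(t,s)$ in case (4).

In case (2), write $M_\Qc=\PP(W)$. In case (5), let $K\subset\SO(4)\subset\SO(5)$ act on
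$W=\R^5\otimes\C\cong\C^2\oplus(\C^2)^*\oplus\C$. Then $M_\Qc\subset\PP(W)$ is the quadric
of isotropic lines, and $P$ is the stabilizer of one of them. This quadric is the
Grassmannian $\SO(5)/[\SO(2)\times\SO(3)]$ of oriented planes, and the momentum map of
$\SO(5)$ identifies it with the coadjoint orbit through the short roots. In both cases we
use the form $t\,\om_{\PP(W)}$ and the momentum map $t\,\mu_{\PP(W)}+s\delta$.
\end{example}

\begin{theorem}[{\cite[Proposition~4.2 and Theorem~4.3]{GVW}}]\label{thm:main}
A triangle $\Qc\subset\ft_+$ is the momentum polytope of a multiplicity free
$\U(2)$-manifold $M$ with trivial principal isotropy group if and only if it occurs in
Table~\ref{tab:main}. For every such $M$ the following hold.
\begin{enumerate}[\rm(a)]
\item $M$ is equivariantly diffeomorphic to $\U(2)\times_T\PP(E)$ in cases
\textup{(1)}, \textup{(3)} and \textup{(4)}, to $\PP(W)$ in case \textup{(2)}, and to
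$\SO(5)/[\SO(2)\times\SO(3)]$ in case \textup{(5)}.
\item $M$ is isomorphic to the Hamiltonian $\U(2)$-manifold $M_\Qc$ of
Example~\ref{ex:models}.
\item $M$ carries an invariant compatible complex structure for which, with the
complexified action, it is $\GL(2)$-equivariantly biholomorphic to $M_\Qc$.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions~\ref{prop:list}, \ref{prop:unique} and \ref{prop:exist} below give the first
assertion and (b). Part (a) then follows from Example~\ref{ex:models}. For (c), pull back
the complex structure of $M_\Qc$, and note that an action of $\U(2)$ has at most one
holomorphic extension to $\GL(2)$.
\end{proof}

\subsection*{The possible triangles}
Let $M$ be a multiplicity free $K$-manifold with trivial principal isotropy group whose
polytope $\Pc$ is a triangle. Let $v$ be a vertex at minimal distance from the wall, and
let $F$ be the opposite edge. If a point $a\ne v$ of $\Pc$ is on the wall, then so is $v$,
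and $C_a$ contains a ray of the wall. Hence, by Table~\ref{tab:local},
\begin{equation}\label{eq:others}
\text{each $a\in\Pc\setminus\{v\}$ lies in the open chamber or has type I or II.}
\end{equation}

\begin{proposition}\label{prop:list}
The triangle $\Pc$ occurs in Table~\ref{tab:main}.
\end{proposition}

\begin{proof}
By \eqref{eq:others}, Lemma~\ref{lem:open} and Table~\ref{tab:local}, the primitive edge
vectors at either endpoint of $F$ form a basis of $\Lambda$. Let $\rho_1,\rho_2$ be the
primitive edge vectors at $v$, and let $\xi\in\ker(\exp|_\ft)$ be the primitive outward
normal of $F$. Each $\rho_i$ forms a basis with the primitive vector along $F$. Therefore
\begin{equation}\label{eq:xi}
\pair{\rho_1}{\xi}=\pair{\rho_2}{\xi}=1,\qquad\text{and so}\qquad
\Pc=v+t\conv(0,\rho_1,\rho_2)\ \text{ for some }t>0 .
\end{equation}
If $v$ lies in the open chamber, then $(\rho_1,\rho_2)$ is a basis by Lemma~\ref{lem:open},
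and $\rho_i\in\ft_+$ by the choice of $v$. This is case (1). Otherwise $v=s\delta$ has type
II, III or IV. Type II gives case (2), and type III gives cases (3) and (4). In type IV we
have $\rho_1+\rho_2=(2j+1)\alpha$. By \eqref{eq:xi}, $2j+1$ divides $2$, so $j=0$. This is
case (5).
\end{proof}

\subsection*{Uniqueness}
We keep the notation $v$, $F$, $\xi$ and $t$.

\begin{proposition}\label{prop:unique}
The triangle $\Pc$ determines $M$ up to isomorphism.
\end{proposition}

\begin{proof}
Let $f=\pair{\Psi-v}{\xi}$. By \eqref{eq:xi} its image is $[0,t]$. Its zero set is the
orbit $O=\Psi^{-1}(v)$, and $f^{-1}(t)=\Psi^{-1}(F)$. We check conditions (ii) and (iii) of
Proposition~\ref{prop:rigid}.

Let $a\in\Pc\setminus\{v\}$. By \eqref{eq:others}, one of the formulas \eqref{eq:open},
\eqref{eq:I} and \eqref{eq:II} holds near $\Psi^{-1}(a)$, so $f$ is smooth there. In these
formulas $\nu$ runs through the directions of the face of $\Pc$ that contains $a$ in its
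relative interior. If $a\notin F$, then $\xi$ is not constant on this face, so $df\neq0$
along $\Psi^{-1}(a)$. If $a\in F$, then $\xi$ annihilates the term parallel to $F$. This
leaves $f=t-\kappa|z_i|^2$ for one index $i$ and some $\kappa>0$. Here $z_i$ lies in $\C$.
Indeed, if $a$ is on the wall, then it is a vertex of type II, and the term parallel to $F$
in \eqref{eq:II} is the one with $z_1\in\C^2$. This proves (iii).

At a point $y\in S$ we have $df=d\mu^\xi$, because the two sides agree on $T_yS$ and vanish
on $\fk\cdot y$. So the Hamiltonian flow of $f$ on $K\cdot S$ is
\[
g\cdot y\longmapsto g\exp(\tau\xi)\cdot y\qquad(g\in K,\ y\in S).
\]
As $\xi$ is primitive, this is an action of $\R/\Z$ that is free wherever $K$ acts freely.
Since $M/K\cong\Pc$, the set $K\cdot S$ is dense in $M$. Hence the flow has period $1$ on
all of $M\setminus O$, which proves (ii).

If $v$ is on the wall, apply Proposition~\ref{prop:rigid} to $M$, with $G=K$, the momentum
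map $\mu-v$ and $h(A)=\pair{A^+}{\xi}$. The local model at $O$ is determined by $\Pc$, by
Proposition~\ref{prop:wall}.

Otherwise $\Pc$ lies in the open chamber and $M=K\cdot S$. Then $S$ is compact, and it is
connected because $S/T\cong\Pc$. Apply Proposition~\ref{prop:rigid} to $S$, with $G=T$, the
momentum map $\mu-v$ and $h=\xi$. Lemma~\ref{lem:open} gives the local model. So $\Pc$
determines $S$, and $S$ determines $M$.
\end{proof}

\subsection*{Existence}
Every triangle in Table~\ref{tab:main} is a translate of $t\conv(0,\rho_1,\rho_2)$ for a
basis $(\rho_1,\rho_2)$ of $\Lambda$. So if $a,b,b'$ are its vertices in any order, then
$(a-b)/t$ and $(a-b')/t$ form a basis of $\Lambda$.

\begin{lemma}\label{lem:recognize}
Let $\Qc$ be a triangle in Table~\ref{tab:main}. Let $M$ be a compact connected Hamiltonian
$K$-manifold of dimension $6$ such that $\mu(M)$ contains the vertices of $\Qc$. Suppose
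that each vertex $a$ in the open chamber is the image of a $T$-fixed point $x$ at which
$T_xM$ has the weights
\begin{equation}\label{eq:tangent}
\alpha,\qquad (a-b)/t,\qquad (a-b')/t,
\end{equation}
where $b,b'$ are the other vertices. Then $M$ is multiplicity free with trivial principal
isotropy group, and $\Pc(M)=\Qc$.
\end{lemma}

\begin{proof}
At least one vertex $a$ lies in the open chamber. For every such $a$, the space $T_xM$ is
the symplectic direct sum of $T_x(K\cdot x)$ and $T_xS$. Up to scale, $(K\cdot x,x)$ is
$(\PP(\C^2),[e_2])$, so the first summand has weight $\alpha$. Thus $T_xS$ has the other
two weights in \eqref{eq:tangent}, which form a basis of $\Lambda$. Hence $S$ contains
points with trivial isotropy, and $M$ is multiplicity free by Theorem~\ref{thm:basic}.

Lemma~\ref{lem:open} now gives $\Pc(M)\subset a+\cone(b-a,b'-a)$. Every edge of $\Qc$ lies
on the wall or has an endpoint in the open chamber, so $\Pc(M)\subset\Qc$. The opposite
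inclusion holds by convexity.
\end{proof}

\begin{proposition}\label{prop:exist}
For every $\Qc$ in Table~\ref{tab:main}, the manifold $M_\Qc$ is multiplicity free with
trivial principal isotropy group, and $\Pc(M_\Qc)=\Qc$.
\end{proposition}

\begin{proof}
We verify the hypotheses of Lemma~\ref{lem:recognize}. At a line of weight $\lambda$ in a
$T$-module, the tangent space of the projective space has the weights $\lambda'-\lambda$,
where $\lambda'$ runs through the other weights.

In cases (1), (3) and (4), each weight $\lambda$ of $E$ gives a $T$-fixed point in the
fiber over $[e_2]$. By \eqref{eq:weights} its image is $s'\delta-c\eps_2-t\lambda$, and
these three images are the vertices of $\Qc$. The base contributes the tangent weight
$\alpha$, and the fiber contributes the other two weights in \eqref{eq:tangent}.

In case (2), the lines of weight $\lambda=-(k\delta+\eps_1)$, $-\ell\delta$ and $0$ map to
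the vertices $s\delta-t\lambda$ of $\Qc$. Only the first vertex is in the open chamber. The
fourth weight of $W$ exceeds the first by $\alpha$, so \eqref{eq:tangent} holds.

In case (5), the lines of weight $-\eps_1$ and $\eps_2$ map to $s\delta+t\eps_1$ and
$s\delta-t\eps_2$. The tangent space of the quadric at a line $l$ is $\Hom(l,l^\perp/l)$,
where $\perp$ refers to the quadratic form. Its weights at these two lines are
$\alpha,\delta,\eps_1$ and $\alpha,-\delta,-\eps_2$, as required. Finally, let $y\in\R^4$
be a unit vector and $e_5$ the last basis vector of $\R^5$. The vector $y+\sqrt{-1}\,e_5$
is isotropic. Its image under $\mu_W$ is zero, because $y$ is real and $K$ fixes $e_5$. So
its line maps to the third vertex $s\delta$.
\end{proof}

\end{document}
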